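\documentclass[prb,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Beyond the Dopant-Noise Limit of the Spin Field-Effect Transistor:
Self-Screening in Remotely Doped Quantum Wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donors at a distance $z_0$ from a quantum well make its Rashba coupling random
and limit the spin relaxation path of a spin field-effect transistor to a value
proportional to $z_0$. We show that this limit can be overcome in a single well
without giving up gate control. In a self-consistent envelope-function model,
the leading noise is proportional to the response of the spin-orbit coupling to
charge on the donor side of the well. For any conduction-band profile with one
occupied subband, four steps in the valence-band profile can cancel this
response through second order while leaving a prescribed response to a gate on
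the other side. For a (011) well with a distant gate we obtain a sharp
asymptotic limit that exceeds the known one by the factor $(2z_0/\lambda)^2$,
where $\lambda$ is the field-penetration length of the electron gas. With a
nearby gate the path grows at least as $z_0^5$. For balanced Rashba and linear
Dresselhaus couplings the optimal path grows as $z_0^3$.
\end{abstract}

\maketitle

\section{Introduction}

Spin-orbit (SO) coupling lets a gate act on the electron spin, but it also
causes spin relaxation. In the spin field-effect transistor (SFET) of Datta and
Das,\cite{Das} the gate changes the coefficient $\alpha$ of the Rashba term
$\alpha(\sigma_xk_y-\sigma_yk_x)$, and scattering randomizes the resulting
precession. Two systems avoid this Dyakonov-Perel' relaxation because their SO
field has a fixed axis. One is the (001) well with equal Rashba and Dresselhaus
couplings.\cite{Schliemann,Koralek} The other is the (011) well with
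$\alpha=0$.\cite{DK,Hall} In both, a gate switches the relaxation on by changing
$\alpha$.

Sherman and Sinova\cite{SS} pointed out that remote donors limit both devices.
Their random positions make $\alpha$ fluctuate, and a bias compensates only its
mean. Taking $\alpha$ proportional to the local electric field, they found
relaxation paths of tens of microns in InGaAs. For a (011) well this model
gives\cite{Sherman03,GSS}
\begin{equation}
\frac1{L_0}=\frac{m^2N\Lambda^2}{\pi\hbar^4z_0}.
\label{old}
\end{equation}
Here $L_0$ is the Fermi velocity times the spin lifetime, $m$ is the effective
mass, $N$ is the density of donors in a plane at distance $z_0$, and $\Lambda$
is the change of $\alpha$ per unit density of external charge. The same
$\Lambda$ measures the efficiency of the gate, so reducing the noise appears to
require giving up control.

Later work added quantum effects\cite{Dugaev} and collisions;\cite{Zhou} see
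Ref.~\onlinecite{Review} for a review. Poshakinskiy and Tarasenko\cite{PT} showed
that the Dresselhaus field slows the relaxation once $z_0$ exceeds the precession
length. Closest to our aim is the work of Glazov, Semina, and
Sherman.\cite{GSS} They found that additional conducting layers suppress the
relaxation, very strongly when the donors lie next to those layers, whereas a
narrow single well does not screen the field responsible for it. Shaping a well
to cancel the \emph{mean} coupling of one subband was proposed by Chalaev and
Vignale.\cite{CV}

Here we show that the channel can protect itself. An electron gas of finite
thickness has two faces, and its coupling $\alpha$ need not respond equally to
charges placed next to each. We make the response on the donor side vanish and
keep the response on the gate side. This resembles the optimal working points
of qubits,\cite{Vion} except that the noise and the control signal are both
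electric fields along the same axis. What remains is the small part of the
donor field that passes through the electron gas and acts like the gate. It
sets a new limit, $L\propto z_0^3$, which we show to be attainable. A nearby
gate allows this part to be compensated too, giving $L\gtrsim z_0^5$.

The paper is arranged as follows. Section II derives the random SO field and
shows how to cancel it. Section III treats relaxation in the balanced SFET.
Section IV treats the (011) well and gives an explicit design. Section V
summarizes the results and their range of validity.

\section{Random SO field of a self-screened well}

The well occupies $|z|<w/2$. Uncorrelated donors lie in a plane at distance $z_0$
from its left face, and a metallic gate lies at distance $d$ from its right
face. The dielectric constant $\epsilon$ is uniform, and we write
$g=4\pi e^2/\epsilon$. Apart from the Dresselhaus terms, we use the standard
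conduction-band reduction of the Kane model,\cite{Winkler,Calsaverini}
\begin{equation}
\begin{split}
H&=\frac{\hbar^2\hat k^2}{2m}+U(z)+\phi
 +{\bm\sigma}\cdot(\hat{\bm k}\times{\bm\nabla}\chi),\\
\chi&=\chi_0(z)+\eta\,\phi({\bm r},z).
\end{split}
\label{H}
\end{equation}
Here ${\bm r}$ is the in-plane position, $U$ is the conduction-band edge, and
$\phi$ is the self-consistent Hartree energy. The function $\chi_0$ is set by the
valence bands: shifting them by $\delta E_v$ changes $\chi_0$ by
$\eta\,\delta E_v$, with $\eta\approx5.3$~\AA$^2$ in GaAs.

We measure $U$ and $\chi_0$ from a reference well material, denote their values
in the barriers by $U_b$ and $\chi_b$, and define
\begin{equation}
a=\eta-\chi_b/U_b,\qquad \zeta(z)=\chi_0(z)+(a-\eta)U(z).
\end{equation}
The profile $\zeta$ vanishes in the barriers. It vanishes everywhere if the
valence and conduction offsets are proportional, and we call such a well
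conventional. Otherwise $\zeta$ can be varied independently of $U$, as in alloys
with two composition variables.

We take rigid walls, $U_b\to\infty$ at fixed $a$. Inside, $U$ is any piecewise
smooth function that is constant near each wall. The gas is degenerate and
occupies one subband. The SO coupling is treated in lowest order, so $\phi$ does
not depend on $\zeta$.

Consider first a laterally uniform well, with sheet charges $eN_1$ to its left
and $eN_2$ to its right. The electron density is $n=N_1+N_2$. The normalized
ground state $\psi$, its energy $E$, and $\rho=\psi^2$ obey
\begin{equation}
\begin{gathered}
-\frac{\hbar^2}{2m}\psi''+(U+\phi)\psi=E\psi,\qquad \phi''=-gn\rho,\\
\phi'(-w/2)=gN_1,\qquad \phi'(w/2)=-gN_2 .
\end{gathered}
\label{SP}
\end{equation}
The chemical potential is $\mu=E+n/\nu$, with $\nu=m/\pi\hbar^2$. Let $\phi_1$ and
$\phi_2$ be the values of $\phi$ at the left and right faces.

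Linearize Eq.~(\ref{SP}), integrate $(\delta\phi')^2$ by parts, and use
$\delta E=\int\rho\,\delta\phi\,dz$. The result is
\begin{equation}
\sum_{j=1}^2\delta N_j\,\delta(E-\phi_j)
=\int\Big[\frac{(\delta\phi')^2}{g}-n\,\delta\phi\,\delta\rho\Big]dz .
\label{pos}
\end{equation}
The integral $\int\delta\phi\,\delta\rho\,dz$ is twice a second-order shift of a
ground-state energy and cannot be positive. Hence Eq.~(\ref{pos}) is strictly
positive unless $\delta\phi$ is constant. In particular, the linearized problem
has no zero mode other than a shift of the energy origin, and the solution
depends smoothly on $N_1$ and $N_2$.

The Rashba coefficient is $\alpha=\int\rho\,\chi'dz$. Ehrenfest's theorem gives
$\int\rho\,(U+\phi)'dz=0$.\cite{Winkler,Eldridge,CV} The Poisson equation gives
$\int\rho\,\phi'dz=gN_1-gn/2$. Therefore
\begin{equation}
\alpha(N_1,N_2)=\frac{ag}{2}(N_1-N_2)+\int\rho\,\zeta'\,dz .
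\label{alpha}
\end{equation}
In a conventional well only the first term is present. Self-screening then drops
out for every shape $U(z)$, and we recover the model of Ref.~\onlinecite{SS} with
$\Lambda=ag/2$. The second term is what allows the two faces to differ.

We now restore the disorder. If $\delta N_{\bm q}$ is the Fourier component of
the donor density, the fluctuation reaching the well is
$s_{\bm q}=\delta N_{\bm q}e^{-qz_0}$. Its correlator is
\begin{equation}
c(r)=\langle s({\bm r})s(0)\rangle=\frac{Nz_0}{\pi(r^2+4z_0^2)^{3/2}} .
\label{c}
\end{equation}
Thus $s=O(z_0^{-1})$ in the root-mean-square sense, and each lateral gradient
adds a factor $z_0^{-1}$. We expand in $1/z_0$ at fixed $U$, $w$, and mean
densities, with $\zeta$ bounded. This requires $z_0$ to be large compared with
$w$, with $k_F^{-1}$, and with the Bohr radius $a_B=4/g\nu$.

Inside the well, the lateral term of the Poisson equation is $O(z_0^{-3})$. So are
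the gradient corrections to the electron density, which by in-plane isotropy
begin with two gradients. Through order $z_0^{-2}$, therefore, each point
${\bm r}$ is described by Eq.~(\ref{SP}). The parameters $N_j({\bm r})$ are
defined by the local fields at the two faces, and $\mu$ is uniform.

Put $u_j=\phi_j-\mu$, which are functions of $N_1$ and $N_2$. Outside the well
the electrostatics is linear. On the left, $\delta\phi_{\bm q}$ is the bare donor
potential plus a multiple of $e^{qz}$. On the right, it is a multiple of
$\sinh q(w/2+d-z)$. Matching at the faces gives
\begin{equation}
\delta N_{1\bm q}=s_{\bm q}+\frac qg\,\delta u_{1\bm q},\qquad
\delta N_{2\bm q}=\frac{Y_q}{g}\,\delta u_{2\bm q},
\label{match}
\end{equation}
with $Y_q=q\coth qd$. We also need
\begin{equation}
\lambda=-\frac1g\frac{\partial u_2}{\partial N_1},
\label{lambda}
\end{equation}
the length measured in field-penetration experiments.\cite{Eisenstein} It equals
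$a_B/4$ for a thin well.

Suppose the gate is distant, meaning that $d$ is of order $z_0$ or larger. Then
$Y_q=O(z_0^{-1})$, and Eq.~(\ref{match}) gives $\delta N_1=s+O(z_0^{-2})$ and
$\delta N_2=-\lambda\hat Ys+O(z_0^{-3})$, where $\hat Y$ multiplies Fourier
components by $Y_q$.

Let $F(N_1,N_2)$ be the coupling that must vanish for the spin to be conserved.
It is $\alpha$ in a (011) well and $\alpha-\beta$ in a (001) well, where $\beta$ is
the Dresselhaus coefficient. Write $\Lambda_j=\partial F/\partial N_j$ and
$\Lambda_{11}=\partial^2F/\partial N_1^2$. Then
\begin{equation}
\delta F=\Lambda_1s-\lambda\Lambda_2\hat Ys+\tfrac12\Lambda_{11}s^2
+O(\Lambda_1z_0^{-2})+O(z_0^{-3}).
\label{dF}
\end{equation}
The leading noise is governed by $\Lambda_1$. A change of the gate voltage leaves
the mean $N_1=N$ fixed, so transistor action is governed by $\Lambda_2$.

We now show that these coefficients can be chosen independently. Take any smooth
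curve $N_j(t)$ through the working point with a nonzero tangent, and denote
derivatives along it by dots. We claim that the four functions of $z$
\begin{equation}
\rho,\qquad \partial\rho/\partial N_1,\qquad \partial\rho/\partial N_2,
\qquad \ddot\rho
\label{four}
\end{equation}
are linearly independent.

Suppose a linear combination of them vanishes. The coefficient of $\rho$ is zero,
because $\rho$ integrates to one and its derivatives integrate to zero.

If the coefficient of $\ddot\rho$ is also zero, some variation
$(\delta N_1,\delta N_2)$ has $\delta\rho=0$. The Schr\"odinger equation then
makes $\delta\phi$ constant, and the boundary conditions give
$\delta N_1=\delta N_2=0$. The combination is trivial.

Otherwise the relation reads
$\ddot\rho+\sum_jb_j\,\partial\rho/\partial N_j=0$. Adding $b_jt^2/2$ to $N_j(t)$
produces a curve with the same tangent on which $\ddot\rho=0$ at $t=0$. Let $y$ be
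the distance from wall $j$. Since $\phi''=O(y^2)$,
\[
\frac{2m}{\hbar^2}(U+\phi-E)=W+W_1y+O(y^4).
\]
Solving the Schr\"odinger equation in powers of $y$ gives
\[
\rho=c_2\Big[y^2+\frac W3y^4+\frac{W_1}{6}y^5+\frac{2W^2}{45}y^6+\dots\Big],
\]
with $c_2>0$. The coefficients $c_p$ of $y^p$ thus satisfy
$c_6=\frac25c_4^2/c_2$ for all $t$. Differentiating twice, with
$\ddot c_2=\ddot c_4=\ddot c_6=0$, we find
\[
0=\frac45\,c_2\Big[\frac{d}{dt}\frac{c_4}{c_2}\Big]^2=\frac4{45}\,c_2\dot W^2 .
\]
Hence $\dot E-\dot\phi_j=0$ at both walls. The left side of Eq.~(\ref{pos}) then
vanishes for the nonzero variation $\delta N_j=\dot N_j$, which is impossible.
This proves the claim.

Since the four functions are independent, there are four interior points $z_i$ at
which the matrix of their values is nonsingular. Add to $\zeta$ steps of heights
$Z_i$ at these points. Returning $\zeta$ to zero at a wall has no effect, because
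$\rho$ vanishes there. By Eq.~(\ref{alpha}), the steps add $\sum_iZ_i\rho(z_i)$
to $F$, and they change neither $\rho$ nor $\lambda$ nor $\beta$. Consequently,
\emph{$F$, $\Lambda_1$, $\Lambda_2$, and $\ddot F$ can be given any prescribed
values by solving four linear equations for the $Z_i$.} For the curve
$N_2={\rm const}$, $\ddot F=\Lambda_{11}$.

\section{Spin relaxation in the balanced SFET}

To obtain the lateral spin dynamics, we expand the electron state in the real
local eigenfunctions $\psi_l(z;{\bm r})$. The SO term of Eq.~(\ref{H}) has the
following diagonal element in the lowest subband:
\begin{equation}
\tfrac12\{\alpha({\bm r}),\sigma_xk_y-\sigma_yk_x\}
+\eta\,\sigma_z(k_x\partial_yE-k_y\partial_xE).
\label{Heff}
\end{equation}
The second part is the Elliott-Yafet term. The part containing $\hat k_z$ has zero
expectation value in a real state.

Lateral motion with velocity ${\bm v}$ mixes the subbands through
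$-i\hbar{\bm v}\cdot\langle\psi_l|{\bm\nabla}\psi_0\rangle$. This element is
$O(z_0^{-2})$ and imaginary, whereas the intersubband Rashba elements are real.
Their cross term therefore cancels, and corrections to Eq.~(\ref{Heff}) are
$O(z_0^{-3})$.

We assume that $z_0$ is much smaller than the mean free path $\ell$ and the
precession length, and we work to second order in the SO constants. An electron
then crosses each fluctuation along a straight line. The mean of $F$ is tuned to
zero by the gate. A random precession with frequency $2k\,\delta F/\hbar$ about
an axis perpendicular to the spin gives the known rate\cite{GSS}
\begin{equation}
\frac\Gamma v=\frac{4m^2}{\hbar^4}\int_0^\infty\! C(x)\,dx
=\frac{2m^2}{\pi\hbar^4}\int_0^\infty\! C_q\,dq ,
\label{rate}
\end{equation}
where $C$ is the correlator of $\delta F$ and $C_q$ is its two-dimensional
Fourier transform.

The terms of Eq.~(\ref{dF}) linear in $s$ contribute
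$Ne^{-2qz_0}(\Lambda_1-\lambda\Lambda_2Y_q)^2$ to $C_q$. The $p$th cumulant of
$s$ scales as $Nz_0^{2-2p}$, so $s$ is Gaussian to leading order. The quadratic
term, with its mean subtracted, then contributes $\Lambda_{11}^2c^2(x)/2$ to
$C(x)$. Using $\int_0^\infty c^2dx=3N^2/(512\pi z_0^3)$, we obtain
\begin{equation}
\begin{gathered}
\frac\Gamma v=\frac{m^2N}{\pi\hbar^4z_0}\,{\cal B},\\
{\cal B}=\overline{(\Lambda_1-\lambda\Lambda_2Y_q)^2}
+\frac{3N\Lambda_{11}^2}{256z_0^2}.
\end{gathered}
\label{B}
\end{equation}
The bar denotes an average over $q>0$ with weight $2z_0e^{-2qz_0}$.

The remainders in Eq.~(\ref{dF}) and the non-Gaussian cumulants change
${\cal B}$ by $O[z_0^{-1}(|\Lambda_1|+z_0^{-1})^2]$. At fixed $d/z_0$ this is a
relative error $O(z_0^{-1})$ whenever $\lambda\Lambda_2\ne0$, including at the
minimum found below.

Separating the mean of $Y_q$ from its variance gives
\begin{equation}
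\begin{split}
{\cal B}={}&(\Lambda_1-\lambda\Lambda_2\overline Y)^2
+\frac{3N\Lambda_{11}^2}{256z_0^2}\\
&+\lambda^2\Lambda_2^2\big(\overline{Y^2}-\overline Y^2\big).
\end{split}
\label{squares}
\end{equation}
At a given gate response $\Lambda_2$, the last term is a lower bound on
${\cal B}$. It is attained when
\begin{equation}
\Lambda_1=\lambda\Lambda_2\overline Y,\qquad \Lambda_{11}=0 .
\label{opt}
\end{equation}
By Sec.~II these conditions can be met together with $F=0$, with step heights
that stay bounded as $z_0$ grows. For $d\gg z_0$ we have $Y_q=q$, so that
$\overline Y=1/2z_0$ and
\begin{equation}
{\cal B}_{\min}=\frac{\lambda^2\Lambda_2^2}{4z_0^2}.
\label{Bmin}
\end{equation}

In the (001) well we add the linear Dresselhaus term
$\beta(\sigma_yk_y-\sigma_xk_x)$. The coefficient
$\beta\propto\langle k_z^2\rangle$ is another local function of $N_1$ and $N_2$.
The sum of the Rashba and Dresselhaus terms is
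\[
\frac{\alpha+\beta}2(\sigma_x+\sigma_y)(k_y-k_x)
+\frac{\alpha-\beta}2(\sigma_x-\sigma_y)(k_x+k_y).
\]
Only the second part, with $F=\alpha-\beta$, relaxes the protected component
$(\sigma_x+\sigma_y)/\sqrt2$. It contributes one half of Eq.~(\ref{B}), both for
motion along $x$ as in Ref.~\onlinecite{SS} and after averaging over directions.

The Elliott-Yafet term is also perpendicular to the protected axis. To leading
order $\delta E=-\delta n/\nu=-s/\nu$. Only wave vectors perpendicular to
${\bm v}$ enter Eq.~(\ref{rate}), so this term adds
$\eta^2\overline{q^2}/\nu^2=\eta^2/(2\nu^2z_0^2)$ to the factor multiplying
$m^2N/\pi\hbar^4z_0$. For $d\gg z_0$ the optimal relaxation path is therefore
given by
\begin{equation}
\frac1{L_{\max}^{(001)}}=\frac{m^2N}{8\pi\hbar^4z_0^3}
\Big(\lambda^2\Lambda_2^2+\frac{4\eta^2}{\nu^2}\Big).
\label{L001}
\end{equation}
The donor-limited path grows as $z_0^3$ instead of $z_0$. The cubic Dresselhaus
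term, estimated in Ref.~\onlinecite{SS}, is a separate source of relaxation in
this orientation and is not removed by our design.

\section{The (011) quantum well}

In this orientation the Dresselhaus terms even in $k_z$, including the cubic
ones, are proportional to $\sigma_z$.\cite{DK} So is the Elliott-Yafet term.
None of them relaxes the normal spin component.

The Dresselhaus terms odd in $k_z$ have no diagonal element. Their cross term with
the subband mixing has the form
$({\bm\sigma}\cdot{\bm b}_{\bm k})\,{\bm v}\cdot{\bm\nabla}s+O(z_0^{-3})$, where
${\bm b}_{\bm k}$ depends only on the momentum. Since $\dot{\bm k}=O(z_0^{-2})$,
this is a total time derivative up to $O(z_0^{-3})$, and its effect does not
accumulate.

Equation~(\ref{B}) with $F=\alpha$ thus gives the full donor-limited rate. It is
independent of the direction of motion and so applies also to a diffusive
channel with $\ell\gg z_0$. There the spin diffusion length is
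$\sqrt{\ell L/2}$, with $L=v/\Gamma$.

For a conventional well, $\Lambda_1=-\Lambda_2=ag/2$ and $\Lambda_{11}=0$, and we
recover Eq.~(\ref{old}). As a check, take $\Lambda N=6\times10^{-10}$~eV\,cm and
$N=5\times10^{11}$~cm$^{-2}$ from Ref.~\onlinecite{SS}, with $m=0.04m_e$ and
$z_0=10$~nm. Then $L_0\approx16~\mu$m, the scale found there.

For an arbitrary well with $d\gg z_0$ and $\lambda\Lambda_2\neq0$,
Eq.~(\ref{Bmin}) gives, to leading order in $1/z_0$,
\begin{equation}
L\le L_{\max}=\frac{4\pi\hbar^4z_0^3}{m^2N\lambda^2\Lambda_2^2}
=\Big(\frac{2z_0}{\lambda}\Big)^2L_0 .
\label{L011}
\end{equation}
Here $L_0$ refers to a conventional well with the \emph{same} gate response
$|\Lambda_2|$. Equality holds under the conditions (\ref{opt}).

The bound has a simple origin. A fraction $q\lambda$ of the donor field passes
through the gas and acts on its right face, just as the gate does. Because this
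fraction varies with $q$, no choice of $\Lambda_1$ compensates it at all
wavelengths.

A nearby gate removes this obstacle. Let $d$ stay fixed as $z_0$ grows. Then
$Y_q=1/d+O(q^2)$, and the second of Eqs.~(\ref{match}) becomes local:
\begin{equation}
u_2(N_1,N_2)-gdN_2={\rm const}+O(z_0^{-3}).
\label{curve}
\end{equation}
Equation~(\ref{pos}) implies $\partial u_2/\partial N_2<0$. Hence
Eq.~(\ref{curve}) defines a smooth curve $N_2(N_1)$, the line of constant gate
voltage, which does not depend on $\zeta$. Up to $O(z_0^{-3})$, the disorder only
moves the well along this curve, by $\delta N_1=O(z_0^{-1})$.

We now apply the result of Sec.~II to this curve and impose
\begin{equation}
\alpha=0,\qquad \dot\alpha=\Lambda_1+\Lambda_2\frac{dN_2}{dN_1}=0,\qquad
\ddot\alpha=0,
\end{equation}
with any desired $\Lambda_2$. All terms of $\delta\alpha$ through order
$z_0^{-2}$ then vanish. What remains is of order $z_0^{-3}$ and is correlated over
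a distance $z_0$, so Eq.~(\ref{rate}) gives
\begin{equation}
1/L=O(z_0^{-5}).
\label{L5}
\end{equation}
By Eq.~(\ref{dF}), the same law is attainable with a distant gate if $\lambda=0$.

To see how large the steps must be, consider a flat well, $U=0$, to first order
in the density. Put $x=z/w$ and $E_0=\hbar^2/2mw^2$. The potential is
\[
\phi=gw\Big[\frac{N_1-N_2}{2}\,x+n\,h(x)\Big],\quad
h=\frac{\cos2\pi x}{4\pi^2}-\frac{x^2}{2}.
\]
Its values at the right wall and in the ground state differ by
$gw[(N_1-N_2)/4-n(1/12+5/8\pi^2)]$. Equation~(\ref{lambda}) then gives
\begin{equation}
\lambda=\frac{a_B}{4}-\Big(\frac16-\frac5{8\pi^2}\Big)w ,
\end{equation}
which contains the familiar Hartree correction\cite{Eisenstein} and vanishes at
$w\approx2.4a_B$.

The first-order density is
\begin{equation}
\rho=\frac2w\cos^2\!\pi x\,
\Big\{1+\frac{gw}{E_0}\big[(N_1-N_2)f_o+2nf_e\big]\Big\}.
\end{equation}
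The functions $f_o$ and $f_e$ solve
$(f'\cos^2\pi x)'=(V-\langle V\rangle)\cos^2\pi x$ for $V=x$ and $V=h$,
respectively, where $\langle V\rangle$ is the ground-state average. Substitution
verifies that
\begin{align*}
f_o&=\frac{x}{4\pi^2}-\frac{(\frac14-x^2)\tan\pi x}{4\pi},\\
f_e&=\frac{x(\frac14-x^2)\tan\pi x}{12\pi}-\frac{x^2}{8\pi^2}
-\frac{\cos2\pi x}{32\pi^4}+{\rm const}.
\end{align*}

Choose $\zeta=0$ for $x<0$, $\zeta=-Z$ for $0<x<1/4$, and $\zeta=Z$ for $x>1/4$.
The two steps have heights $-Z$ and $2Z$, and their contributions to
Eq.~(\ref{alpha}) cancel at zero density. We are left with
\begin{equation}
\alpha=\frac{ag}2(N_1-N_2)+\frac{2gZ}{E_0}\big[2b_en-b_o(N_1-N_2)\big],
\end{equation}
where
\begin{align*}
b_o&=-f_o(\tfrac14)=\frac3{64\pi}-\frac1{16\pi^2}\approx8.59\times10^{-3},\\
b_e&=f_e(\tfrac14)-f_e(0)=\frac1{256\pi}-\frac1{128\pi^2}+\frac1{32\pi^4}\\
&\approx7.73\times10^{-4}.
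\end{align*}
For $Z=aE_0/[4(b_o-2b_e)]\approx35.5\,aE_0$, the donor charge drops out:
\begin{equation}
\alpha=\frac{4b_e}{b_o-2b_e}\,\frac{ag}{2}N_2\approx0.44\,\frac{ag}{2}N_2 .
\end{equation}
This well is doped on one side, has $\alpha=0$ when the gate is uncharged, and
keeps 44\% of the conventional gate response in magnitude.

At small finite density, $\alpha=\Lambda_1=0$ can be restored exactly by adjusting
the two step heights, since the determinant of these two linear equations is
proportional to $b_o-2b_e\ne0$. Two steps therefore already give
$L\gtrsim z_0^3$. Further steps are needed only to reach Eq.~(\ref{L011}) or
Eq.~(\ref{L5}).

For GaAs parameters, with $a=5\eta/3$ (Ref.~\onlinecite{CV}) and $w=20$~nm, the
values $\zeta=\pm Z$ correspond to valence-band shifts of about $\pm85$~meV. With
the thin-well value $\lambda\approx2.5$~nm and $z_0=40$~nm, the gain in
Eq.~(\ref{L011}) is about $10^3$. These numbers indicate scales only. When $w$ is
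not small compared with $z_0$, or $\lambda$ is close to zero, the next order of
the expansion matters.

\section{Conclusions}

We have shown that the limit $L\propto z_0$ imposed by remote donors on the SFET
follows from the proportionality of the conduction and valence offsets in
conventional wells. Without that constraint, a single well can be made
insensitive to charge on the donor side and remain tunable from the other side.

With a distant gate, the donor-limited path then obeys the attainable limits
(\ref{L001}) and (\ref{L011}), both proportional to $z_0^3$. In a (011) well with a
nearby gate it can grow at least as $z_0^5$. The cancellation acts on whatever
field reaches the donor-side face, so it can be combined with the screening layers
of Ref.~\onlinecite{GSS}. Its main condition can be tested without introducing any
disorder, by measuring the SO coupling as a function of two gate voltages as in
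Ref.~\onlinecite{Dettwiler}.

These results hold in the Hartree envelope-function model with a constant mass,
rigid walls, and independently adjustable band edges. The solvability of the
design conditions is exact in that model, while the relaxation rates are
leading terms of an expansion in $1/z_0$. We have not matched the profile to a
specific alloy system. Alloy and interface disorder produce their own random SO
fields, which do not decrease with $z_0$ and may be increased by the added
layers. They, and the cubic Dresselhaus term in (001) wells, will set the
lifetime once the donor contribution has been suppressed.

\begin{thebibliography}{99}

\bibitem{Das} S. Datta and B. Das, Appl. Phys. Lett. {\bf 56}, 665 (1990).

\bibitem{Schliemann} J. Schliemann, J. C. Egues, and D. Loss, Phys. Rev. Lett.
{\bf 90}, 146801 (2003).

\bibitem{Koralek} J. D. Koralek {\it et al.}, Nature {\bf 458}, 610 (2009).

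\bibitem{DK} M. I. Dyakonov and V. Yu. Kachorovskii, Sov. Phys. Semicond.
{\bf 20}, 110 (1986).

\bibitem{Hall} K. C. Hall, W. H. Lau, K. G\"undo\u{g}du, M. E. Flatt\'e, and
T. F. Boggess, Appl. Phys. Lett. {\bf 83}, 2937 (2003).

\bibitem{SS} E. Ya. Sherman and J. Sinova, Phys. Rev. B {\bf 72}, 075318 (2005);
arXiv:cond-mat/0509611.

\bibitem{Sherman03} E. Ya. Sherman, Appl. Phys. Lett. {\bf 82}, 209 (2003).

\bibitem{GSS} M. M. Glazov, M. A. Semina, and E. Ya. Sherman, Phys. Rev. B
{\bf 81}, 115332 (2010); arXiv:0911.1444. Our Eq.~(\ref{rate}) is Eq.~(13) of
that paper.

\bibitem{Dugaev} V. K. Dugaev, E. Ya. Sherman, V. I. Ivanov, and J. Barna\'s,
Phys. Rev. B {\bf 80}, 081301(R) (2009).

\bibitem{Zhou} Y. Zhou and M. W. Wu, EPL {\bf 89}, 57001 (2010).

\bibitem{Review} M. M. Glazov, E. Ya. Sherman, and V. K. Dugaev, Physica E
{\bf 42}, 2157 (2010).

\bibitem{PT} A. V. Poshakinskiy and S. A. Tarasenko, Phys. Rev. B {\bf 87}, 235301
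(2013); arXiv:1304.6600.

\bibitem{CV} O. Chalaev and G. Vignale, Phys. Rev. Lett. {\bf 104}, 226601 (2010);
arXiv:1002.1510.

\bibitem{Vion} D. Vion {\it et al.}, Science {\bf 296}, 886 (2002).

\bibitem{Winkler} R. Winkler, {\it Spin-Orbit Coupling Effects in Two-Dimensional
Electron and Hole Systems} (Springer, Berlin, 2003).

\bibitem{Calsaverini} R. S. Calsaverini, E. Bernardes, J. C. Egues, and D. Loss,
Phys. Rev. B {\bf 78}, 155313 (2008).

\bibitem{Eldridge} P. S. Eldridge {\it et al.}, arXiv:0807.4845.

\bibitem{Eisenstein} J. P. Eisenstein, L. N. Pfeiffer, and K. W. West, Phys. Rev.
Lett. {\bf 68}, 674 (1992); Phys. Rev. B {\bf 50}, 1760 (1994).

\bibitem{Dettwiler} F. Dettwiler {\it et al.}, Phys. Rev. X {\bf 7}, 031010 (2017);
arXiv:1702.05190.

\end{thebibliography}

\end{document}
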